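\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\BC}{\mathbb{C}}

\begin{document}

\title[Hurwitz orbits of block factorisations]{Hurwitz orbits of the block factorisations of a Coxeter element with a reflection factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ripoll determined the Hurwitz orbits of the block factorisations of a Coxeter element in which all factors but one are reflections. We show that one reflection among the factors is enough to classify the orbits in $\FS_n$ and $G(e,1,n)$, and that two are enough in $G(e,e,n)$. In particular, minimal factorisations of the long cycle which generate $\FS_n$ and contain a transposition are classified by their cycle types. This gives the topological classification of the indecomposable polynomials having a simple critical value. A sign invariant shows that the last reflection cannot be dispensed with, whatever the number of factors.

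\textbf{Keywords:} Hurwitz action, complex reflection group, Coxeter element, plane tree, topological classification of polynomials.
\end{abstract}

\maketitle

\section*{Introduction}

Let $W$ be an irreducible well-generated complex reflection group, and let $c$ be a Coxeter element of $W$ in the sense of \cite{Bessis}. Write $\ell(w)$ for the least number of reflections whose product is $w$. The length $\ell(c)$ is the rank of $W$.

\begin{defn}
A \emph{block factorisation} of $c$ is a tuple $\xi=(w_1,\dots,w_p)$ of non-identity elements such that $w_1\cdots w_p=c$ and $\sum\ell(w_i)=\ell(c)$.
\end{defn}

\subsection*{The Hurwitz action}

The braid group $B_p$ acts on these tuples, its $i$-th generator replacing $(w_i,w_{i+1})$ by $(w_{i+1},w_{i+1}^{-1}w_iw_{i+1})$. The full twist conjugates all the factors by $c$. The action is transitive when every factor is a reflection \cite{Bessis}. When exactly one factor is not a reflection, the factorisation is called \emph{primitive}, and Ripoll proved that the conjugacy class of this factor determines the orbit \cite[Th\'eor\`eme 0.4]{Ripoll}. Douvropoulos later counted the primitive factorisations \cite{Douv}.

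\subsection*{Factorisations with a reflection factor}

With two long factors, conjugacy classes no longer suffice. In $\FS_6$, some factorisations into two double transpositions and a transposition generate the whole group, and others do not. The following invariant accounts for this.

\begin{defn}
Let $N(\xi)$ be the normal closure, in $\langle w_1,\dots,w_p\rangle$, of the set of factors of $\xi$ which are reflections.
\end{defn}

The group $N=N(\xi)$ is constant on a Hurwitz orbit. The factors normalise it, so the Hurwitz action descends to the tuples of their classes under conjugation by $N$. Our main result says that nothing is lost in this descent.

\begin{thm}\label{main}
Let $W$ be $\FS_n$, $G(e,1,n)$ or $G(e,e,n)$. Let $\xi,\xi'$ be block factorisations of $c$ with at least one reflection factor (at least two in the case of $G(e,e,n)$). They lie in the same Hurwitz orbit if and only if $N(\xi)=N(\xi')=N$ and their tuples of $N$-conjugacy classes lie in the same orbit of the braid group.
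\end{thm}

\begin{cor}\label{cor}
If moreover $N(\xi)=N(\xi')=W$, then $\xi$ and $\xi'$ are Hurwitz equivalent if and only if they have the same multiset of conjugacy classes. In $\FS_n$, this applies to all factorisations which contain a transposition and generate a primitive group, hence to all those containing a transposition when $n$ is prime.
\end{cor}

The remaining factors are arbitrary, both in number and in length. One cannot go from one reflection down to none:

\begin{thm}\label{sharp}
For every $p\geq2$, there are an integer $n$ and two block factorisations of the $n$-cycle, with $p$ factors, which both generate $\FS_n$ and have the same cycle types, but are not Hurwitz equivalent.
\end{thm}

Theorem \ref{main} comes from a statement about polynomials. We write $\#\lambda$ for the number of parts of a partition $\lambda$.

\begin{thm}\label{poly}
Fix distinct points $v_1,\dots,v_k\in\BC$ and partitions $\lambda_1,\dots,\lambda_k$ of $n$, possibly trivial, with $\sum(n-\#\lambda_i)=n-2$. The indecomposable polynomials of degree $n$ with multiplicities $\lambda_i$ above $v_i$ form a path-connected space, if there are any. The same holds if one marks a point of prescribed multiplicity above one given $v_i$.
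\end{thm}

Such a polynomial has exactly one other critical point, which is simple. The idea of the proof is to move its critical value and leave the others fixed. In Section \ref{s:trees} this becomes a game with two plane trees, one rolling along the other. Section \ref{s:star} studies the moves available when the rolling tree is a star. In Section \ref{s:min} we show that this situation can always be reached, and in Section \ref{s:conn} we prove Theorem \ref{poly}. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{s:groups} and \ref{s:sign}.

The rest of this introduction places these results in context.

\subsection*{Topological classification of polynomials}

For $W=\FS_n$, the Hurwitz orbits are the topological types of polynomials of degree $n$; see \cite[Chapter 5]{LZ}. The cycle types are known to determine the orbit when there is only one non-simple finite critical value \cite{Wajnryb}, when the ramification above the non-simple values is small enough \cite{KZ}, and when every factor is a single cycle \cite{LO}. For general coverings, Kulikov obtains connectedness from more than $3(n-1)$ transpositions \cite{Kulikov}, more than a polynomial can have. The orbits have been computed in small degree \cite{EHZZ,LZ}, for the exceptional monodromy groups \cite{JZ}, and recently for one further family \cite{Vlad}. To our knowledge, Corollary \ref{cor} is new already for three factors. The encoding by trees, or cacti, is classical \cite{GJ,EHZZ}.

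\subsection*{Remaining cases}

We do not prove Theorem \ref{main} for every $W$. In rank at most $4$, a factorisation with a reflection factor has at most one long factor, so the statement follows from \cite{Bessis,Ripoll}. It remains open for $G(e,e,n)$ with exactly one reflection factor, and for the five groups $G_{33}$, $G_{34}$, $E_6$, $E_7$, $E_8$.

\section{Polynomials and pairs of plane trees}\label{s:trees}

\subsection{Plane trees}

A \emph{dart} is an oriented edge. Walking around a plane tree lists its darts in a cyclic order, the \emph{contour}. Two consecutive darts are separated by a \emph{corner} at a vertex.

A dart $x$ determines a \emph{branch} $A$, made of the edge of $x$ and of everything beyond it. The darts of $A$ form an interval of the contour. The head of $x$ is the \emph{top} of $A$, and the branches leaving the top away from $x$ are the \emph{children} of $A$. The dart opposite to $x$ determines the complementary branch $\bar A$. We write $|A|$ for the number of darts of a branch or tree $A$.

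Let $Q$ be a plane tree. A \emph{$Q$-tree} is a plane tree whose darts are labelled by those of $Q$, so that consecutive darts have consecutive labels and opposite darts have opposite labels. Each vertex $u$ then lies over a vertex $q$ of $Q$, and $\deg u=m(u)\deg q$ for an integer $m(u)$, the \emph{index} of $u$. A vertex is a \emph{polygon} if its index is at least $2$, and is \emph{free} otherwise.

\subsection{States and moves}

Let $P$ be as in Theorem \ref{poly}, and let $\tau$ be its last critical value. Adding trivial partitions, we may assume $k\geq2$. Draw a tree $\Theta\subset\BC$ with leaves $v_1,\dots,v_k$ and one other vertex. After a small deformation of $P$, we have $\tau\notin\Theta$.

The graph $P^{-1}(\Theta)$ has no cycle and has Euler characteristic $2$, so it consists of two $\Theta$-trees $T$ and $U$. A vertex over $v_i$ has \emph{colour} $i$, and its index is its multiplicity. The other vertices have index $1$ and are called \emph{sheets}.

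Join $\tau$ to one side of an edge of $\Theta$ by an arc in the complement of $\Theta$. The lift of this arc through the critical point joins a dart of $T$ to a dart of $U$ with the same label. We say that these darts, and the corners preceding them, are \emph{in contact}. A \emph{state} is an unordered pair of $\Theta$-trees with two darts in contact. By Riemann's existence theorem, the state, together with $\tau$ and the arc, determines $P$ up to an affine change of variable. There are two moves.

\begin{itemize}
\item \emph{Rolling.} Replace the darts in contact by their successors, or by their predecessors. This slides the end of the arc around $\Theta$.
\item \emph{Swapping.} If the darts in contact are $u\to u'$ and $w\to w'$, replace the edges $uu'$, $ww'$ by $uw'$, $wu'$, and put $w'\to u$ in contact with $u'\to w$. This is the effect of pushing $\tau$ across the edge.
\end{itemize}

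States related by moves are \emph{equivalent}. We must prove that all the states arising in Theorem \ref{poly} are equivalent. We usually call the second tree of a state the \emph{wheel}.

\begin{lem}[Recutting]
Suppose that corners of two vertices $u,w$ are in contact. Let $A_1,\dots,A_f$ and $B_1,\dots,B_b$ be the branches leaving $u$ and $w$, read from these corners. Cut the cyclic sequence $(A_1,\dots,A_f,B_1,\dots,B_b)$ into two arcs of lengths $f$ and $b$. Attach these arcs to $u$ and $w$, with their initial corners in contact. The resulting state is equivalent to the original one.
\end{lem}

\begin{proof}
Swapping at the first darts of $A_1$ and $B_1$, then rolling one step, shifts both arcs by one place.
\end{proof}

A state is \emph{periodic over} a $\Theta$-tree $Q$ if both trees are $Q$-trees, compatibly with their $\Theta$-labels, and the darts in contact have the same label in $Q$. The sheets over a given sheet of $Q$ then form a block, of size at least $2$, for the monodromy group of $P$. Hence:
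\begin{equation}\label{prim}
\text{if $P$ is indecomposable, its states are periodic only over $\Theta$.}
\end{equation}

\section{Moves with a star wheel}\label{s:star}

\subsection{Regular branches}

In this section $Q$ is a $\Theta$-tree and the wheel is a $Q$-tree. The other tree $T$ need not be a $Q$-tree. Roll the wheel once around $T$, and give each dart of $T$ the label in $Q$ of the dart it meets. A branch traversed during this turn is \emph{regular} if its opposite darts receive opposite labels. For $Q=\Theta$, every branch is regular.

A regular branch can be completed to a $Q$-tree by adding a branch of $Q$, so its vertices have indices. Recutting at one of these vertices replaces it by a regular branch with the same first label, and replaces the wheel by another $Q$-tree. The rest of $T$ and its labels do not change. Apart from rolling, all the moves in this section are of this kind.

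A regular branch without polygons is \emph{trivial}; it is a copy of a branch of $Q$. The top of a regular branch is \emph{pendant} if all the children are trivial.

Choose a corner at each vertex of $Q$. At a vertex of index $m$, the $m$ corners above the chosen one divide the branches into $m$ groups, called \emph{limbs}. At the top of a regular branch, one limb contains the rest of $T$. This is the \emph{root limb}; the others are the \emph{outer limbs}, numbered $1,\dots,m-1$. Recutting at chosen corners redistributes limbs. We measure lengths along the contour in units of $|Q|$, so a trivial limb has length $1$.

\subsection{Exchanges}

For a vertex $\alpha$ of $Q$, the \emph{star} $S(\alpha,m)$ is the $Q$-tree formed by one vertex over $\alpha$, its \emph{centre}, and $m$ trivial limbs. Thus $S(\alpha,1)=Q$. A $Q$-tree whose polygons all lie over $\alpha$ is such a star, since every branch leaving a vertex over $\alpha$ must copy a branch of $Q$. The rotations of a star are transitive on its darts with a given label. A state with a given star wheel is therefore determined by $T$ and its labels.

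Let the wheel be $S(\alpha,m)$, and let $u$ lie over $\alpha$. By recutting, we can insert $m$ trivial limbs at any chosen corner of $u$, and then remove any $m$ or $m(u)$ consecutive trivial limbs to form a new star wheel. In the second case we say that $u$ is \emph{exchanged} with the centre of the wheel. This is possible whenever $u$ has $m(u)-m$ consecutive trivial outer limbs, and in particular when $m\geq m(u)$ or when $u$ is pendant. Three exchanges transpose two pendant vertices over $\alpha$.

\begin{lem}\label{rot}
Let $h$ lie over $\alpha$, and suppose that its outer limbs are trivial except perhaps one, $L$, in place $j$. With the wheel $S(\alpha,m)$, we can move $L$ to the place $j+m$ modulo $m(h)$, if this is nonzero, and change nothing else.

Consequently, if the wheels $S(\alpha,m_1),\dots,S(\alpha,m_r)$ can each be obtained by exchanges away from $h$, then $L$ can be moved to any place congruent to $j$ modulo $\gcd(m(h),m_1,\dots,m_r)$.
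\end{lem}

\begin{proof}
Insert $m$ trivial limbs before $L$. As long as the place of $L$ exceeds $m(h)$, remove $m(h)$ trivial limbs before $L$ and reinsert them after it. We end with $L$ in a place $j'<m(h)$, followed by at least $m$ trivial limbs. Remove $m$ of these.

For the second assertion, undo each exchange after using it. The available steps join the elements of a coset in $\mathbb Z/m(h)$ into a connected Cayley graph. A finite connected vertex-transitive graph has no cut vertex, so it stays connected if $0$ is deleted.
\end{proof}

\subsection{Flowers}

Let $z$ be the top of a regular branch, lying over $\beta\neq\alpha$. We call $z$ a \emph{flower with $\alpha$-petals} if all the polygons in its outer limbs lie over $\alpha$. Each outer limb, or \emph{petal}, then has a single vertex over $\alpha$, its \emph{heart}. The heart is pendant, and its index is the length of the petal. We allow $m(z)=1$. To \emph{move} a flower is to interchange $z$, carrying its petals, with a free vertex over $\beta$.

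\begin{lem}\label{flower}
Let the wheel be $S(\alpha,m_0)$. Let $z$ be a flower with $\alpha$-petals of lengths $m_1,\dots,m_{d-1}$, and let $h$ be a pendant vertex over $\alpha$, the branches of $z$ and $h$ being disjoint. If $m(h)$ does not divide all of $m_0,\dots,m_{d-1}$, then the flower can be moved onto some outer limb of $h$, with nothing else changed.
\end{lem}

\begin{proof}
Exchanges permute $h$, the hearts and the centre of the wheel at will. Let $M$ be the largest of their indices, which are not all equal. Put a vertex $H$ of index $M$ in the place of $h$, with $H=h$ if possible, and give the wheel an index $m<M$.

Recut at $z$. The vertex of the wheel in contact with $z$ has a single limb, a petal of length $m$. Insert it just after the root limb of $z$, and cut off the root limb. This \emph{lifts} the flower: a free vertex takes its place, and the wheel is now $z$ with $d$ petals. Conversely, whenever a chosen corner of $z$ meets the chosen corner of a free vertex, we can set the flower down there and release one petal as a star wheel.

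As the wheel rolls, the chosen corners of $z$ meet a set $S$ of integer positions along the contour, whose gaps are at most $M$. Had we inserted the extra petal just before the root limb, we would have obtained the same two trees, with $S$ replaced by $S-m$. The free vertices over $\beta$ in the outer limbs of $H$ occupy $M-1$ consecutive positions, say $1,\dots,M-1$. If $S$ misses them, it contains $M$, and then $S-m$ contains $M-m$. In either case the flower can be set down on an outer limb of $H$.

If $H\neq h$, let $g$ be the gcd of all the indices involved. By hypothesis $g<m(h)$. Lemma \ref{rot} moves the limb carrying the flower to a place $j\leq g$. At least $M-m(h)$ trivial limbs follow it, so we can bring $h$ to the centre of the wheel and exchange it with $H$. Finally, restore the original order of the hearts and the wheel.
\end{proof}

\section{Smallest wheels}\label{s:min}

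Fix the equivalence class of a state of an indecomposable polynomial. Among all the trees occurring in its states, let $U$ be one with $|U|$ minimal. An automorphism of the $\Theta$-tree $U$ cannot reverse an edge, so these automorphisms are rotations about one vertex. Let $Q_0$ be the quotient tree. As a $Q_0$-tree, $U$ is a star $S(\omega,a)$, where $a$ is the number of automorphisms.

\subsection{Comparing branches}

\begin{lem}\label{mismatch}
Suppose that, in some state of the class, the first darts of two branches $A,B$ are in contact, and that $|A|+|B|\leq|U|$. Then $A$ and $B$ are isomorphic.
\end{lem}

\begin{proof}
Otherwise, roll until the two contours first disagree. One dart then leaves a sub-branch, say $A'\subseteq A$, while the other enters a sub-branch $B'\subseteq B$. Swapping joins $A'$ and $B'$ into a tree with $|A'|+|B'|-2<|U|$ darts.
\end{proof}

We apply Section \ref{s:star} with $Q=U$ or $Q=Q_0$. A branch is \emph{$\alpha$-simple} if it is regular and its polygons lie over $\alpha$; it then has at most one polygon. A \emph{witness} is a vertex over $\omega$ which is pendant with respect to $Q_0$ and whose index is not a multiple of $a$.

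\begin{lem}\label{regular}
Let $(T,U)$ be a state of the class. Let $Q$ be $U$ or $Q_0$, and let $\alpha$ be a vertex of $Q$, with $\alpha=\omega$ in the second case. Let $X$ be a branch of $T$ whose children are $\alpha$-simple. Then either $X$ is regular, or $Q=U$ and some equivalent state with wheel $U$ has a witness.
\end{lem}

\begin{proof}
Let $u$ be the top of $X$, of degree $f$, with children $C_1,\dots,C_{f-1}$. The first corner of $u$ meets a corner of a vertex $w$ of $U$. Let $b=\deg w$, let $B_1,B_2,\dots$ be the branches leaving $w$ read from this corner (subscripts modulo $b$), and let $q$ be the image of $w$ in $Q$. As the children are regular, $C_i$ has the same first label as $B_i$, and $X$ is regular if and only if $\deg q$ divides $f$. Suppose that it does not; in particular $b\nmid f$.

By the symmetry of $U$ over $Q$, recutting at the first or at the last corner of $u$ involves the cyclic sequences
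\begin{gather}
(\bar X,\ B_1,\dots,B_b,\ C_1,\dots,C_{f-1}),\label{seq1}\\
(\bar X,\ C_1,\dots,C_{f-1},\ B_f,\dots,B_{f+b-1}).\label{seq2}
\end{gather}
Number their terms from $0$. For $j\geq1$, term $j$ has the first label of $B_j$. If $f<b$, cutting off $B_1,\dots,B_f$ gives a tree smaller than $U$. Hence $f>b$.

Let $0<i<b$. Cutting off the terms $i,\dots,i+f-1$ puts the terms $i$ and $i+f$ in contact. These are $B_i$ and $C_{i+f-b}$ in \eqref{seq1}, and $C_i$ and $B_{i+f}$ in \eqref{seq2}. Their labels determine two different branches of $Q$ at $q$, one of which avoids $\alpha$. The child with that label is trivial, and is a copy of the corresponding branch of $U$. So one of the two sequences puts copies of $B_i$ and $B_{i+f}$ in contact. These are different branches at $w$, so Lemma \ref{mismatch} gives $B_i\simeq B_{i+f}$.

Only the link $i\equiv0$ is missing from the cycles of $i\mapsto i+f$ modulo $b$, so $B_i\simeq B_{i+f}$ for every $i$. Turning by $f$ branches about $w$ is thus a nontrivial automorphism of $U$. Hence $w$ is the centre of $U$, and $\deg\omega$ divides $f$. This excludes $Q=Q_0$. So $Q=U$, the branch $X$ is regular over $Q_0$, and $u$ lies over $\omega$ with an index that is not a multiple of $a$.

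It remains to make the children trivial. We use induction on the number of nontrivial ones. Each is obtained from the branch $B_i$ containing $\alpha$ by inserting copies of $U$ at $\alpha$, and occupies a place congruent to $i$ modulo $b$. Since $b\nmid f$, we may assume $0<i<b$, reading the contour backwards if necessary. If $C_i$ is trivial, insert $U$ at the last corner of $u$ and cut off the first $b$ children as the new wheel. Repeating this, we may assume that $C_i$ is nontrivial.

Now cut \eqref{seq2} as above, putting $C_i$ in contact with $B_{i+f}\simeq B_i$. Their contours agree up to the first corner of the polygon $z$ of $C_i$. Recut there, cutting off the first $\deg\alpha$ children of $z$. These form a copy of $U$, which is again the wheel. In the other tree, $u$ is now reached from $\bar X$ through $z$, and its children are the terms $i+1,\dots,i+f-1$ of \eqref{seq2}. Its branch is regular over $Q_0$ and has the same form as $X$, with one nontrivial child fewer.
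\end{proof}

\subsection{Normal states}

\begin{prop}\label{normal}
If every $\lambda_i$ has a part $1$, the class contains a state with wheel $\Theta$. Otherwise exactly one partition $\lambda_\omega$ has no part $1$, and the class contains a state with wheel $S(\omega,M)$ over $\Theta$, where $M$ is the largest part of $\lambda_\omega$.
\end{prop}

We call such states \emph{normal}.

\begin{proof}
In both cases below, we label $T$ along one full turn, through a branch $D$ and then through $\bar D$. If both are regular, the state is periodic over $Q$.

\emph{First case: no state with wheel $U$ has a witness.} Take $Q=U$. If $D$ and $\bar D$ are trivial, the state is periodic over $U$. Otherwise, a minimal sub-branch which is not trivial is regular by Lemma \ref{regular}. We may therefore choose $D$ regular and containing a polygon.

Let $h$ be a pendant polygon of $D$, over a vertex $\alpha$. If $\bar D$ is not $\alpha$-simple, take a minimal sub-branch $X$ of $\bar D$ which is not. By Lemma \ref{regular}, $X$ is regular. Its top is then a polygon not over $\alpha$, and is a flower with $\alpha$-petals. As the wheel is $S(\alpha,1)$, Lemma \ref{flower} moves this flower into $D$. This shortens $\bar D$ and keeps $D$ regular. Repeating, we reach a state periodic over $U$. By \eqref{prim}, $U=\Theta$, and so every $\lambda_i$ has a part $1$.

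\emph{Second case: some state with wheel $U$ has a witness $h$.} Then $a>1$. Take $Q=Q_0$, and let $D$ be the branch of $h$. Every pendant vertex over $\omega$ has index at least $a$, since it can be exchanged with the centre of $U$. If $\bar D$ is not $\omega$-simple, Lemma \ref{regular} provides as before a polygon in $\bar D$ which is a flower with $\omega$-petals. Transpose $h$ with one of its hearts $h'$. As $m(h')\geq a$ and $a\nmid m(h)$, the index $m(h')$ cannot divide both $a$ and $m(h)$. Lemma \ref{flower} therefore moves the flower onto $h'$. Now $\bar D$ is shorter, and $h$ is again a witness in $D$.

We repeat until $\bar D$ is $\omega$-simple. By \eqref{prim}, $Q_0=\Theta$. No vertex over $\omega$ has index $1$, whereas the wheel has free vertices of all the other colours. Finally, every vertex of $T$ over $\omega$ was pendant at some time: it is $h$, or it left $\bar D$ as a heart, or it lies in the final $\omega$-simple branch $\bar D$. So a vertex of index $M$ can be brought to the centre of the wheel.
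\end{proof}

\section{Connectedness}\label{s:conn}

From now on $Q=\Theta$. We consider two operations on the tree $T$:
\begin{itemize}
\item[(E)] transposing two pendant polygons of the same colour;
\item[(F)] moving a flower to any free vertex of its colour outside its petals.
\end{itemize}
Note that a pendant polygon is a flower, with trivial petals.

\subsection{Operations on a normal state}

\begin{lem}\label{EF}
The operations \textup{(E)} and \textup{(F)} turn a normal state into an equivalent one.
\end{lem}

\begin{proof}
If the wheel is $\Theta$, any two pendant vertices of the same colour can be transposed. This gives (E), and gives (F) for flowers without a nontrivial petal. If the wheel is $S(\omega,M)$, every sheet is adjacent to a polygon of colour $\omega$. All pendant polygons then have this colour, which gives (E), and every flower that can be moved has $\omega$-petals.

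Consider a flower with $\alpha$-petals, and let $T'$ be the tree obtained by replacing it with a free vertex. The tree $T'$ has a pendant vertex $h$ of colour $\alpha$: take a pendant polygon, and if its colour is not $\alpha$, take the vertex of colour $\alpha$ on one of its outer limbs. (If there is no polygon, the claim is clear.) We show that all the positions of the flower on $T'$ are equivalent.

Suppose that the wheel is $\Theta$. If $m(h)=1$, transpose $h$ with the heart of a nontrivial petal, and undo this at the end. So we may assume $m(h)\geq2$. Lemma \ref{flower} brings the flower onto an outer limb of $h$, and by Lemma \ref{rot} all these limbs are equivalent.

Suppose that the wheel is $S(\omega,M)$. The parts of $\lambda_\omega$ have gcd $1$, since otherwise $P-v_\omega$ would be a power and $P$ would be decomposable. As $M$ is the largest part, any vertex of colour $\omega$ can be exchanged with the centre of the wheel. So Lemma \ref{rot} again shows that all the outer limbs of $h$ are equivalent. From any other position, bring to the wheel a vertex whose index is not a multiple of $m(h)$, apply Lemma \ref{flower}, and undo the exchange.
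\end{proof}

\begin{lem}\label{comb}
Let $T,T^*$ be $\Theta$-trees, with free sheets, having the same number of polygons of each colour and index. They are related by operations \textup{(E)} and \textup{(F)}. The same holds if one polygon, of given colour and index, is marked in each.
\end{lem}

\begin{proof}
We may assume that there are polygons. Root both trees at polygons $r$ of the same kind (colour, index and mark). Take $m(r)\geq3$ if possible, and otherwise take the marked polygon if there is one. ``Below'' means further from $r$. Every limb of $r$ contains a \emph{tip}, that is, a sheet with only free vertices below it.

Let $w\neq r$ be a polygon, and let $D$ be a limb of $r$ not containing $w$. We \emph{clear $w$ into $D$} as follows. Take a tip of $D$, and let $\delta$ be the colour of the polygon just above it. If some polygon strictly below $w$ has another colour, a lowest such polygon is a flower with $\delta$-petals; move it to the tip. Repeat, with a new tip each time. At the end, all polygons below $w$ have the current colour $\delta$. So $w$ is a flower, and it is pendant if its own colour is $\delta$.

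Suppose that $T$ and $T^*$ agree on a connected set $K$ of polygons containing $r$. Let $s$ be a place, on a sheet adjacent to $K$, where $T^*$ has a polygon outside $K$, of colour $\gamma$. It is enough to bring a polygon of the same kind to $s$ without moving $K$.

Assume first $m(r)\geq3$. Let $w$ be the vertex of $T$ at $s$, and let $v\notin K$ be a polygon of the required kind, with $v\neq w$. If $w$ is a polygon, clear it. Now $v$ is not below $w$, because of its colour, and it is not above $w$, because $v\notin K$. Clear $v$ into a limb $D$ of $r$ containing neither $v$ nor $w$. If $w$ is free, move $v$ there. If $D$ has a free vertex of colour $\gamma$, three operations (F) interchange $v$ and $w$. Otherwise the tips of $D$ hang from polygons of colour $\gamma$, so $v$ is pendant. If $w$ is also pendant, use (E). If not, move a nontrivial heart of $w$ to a tip of $D$; this creates a free vertex of colour $\gamma$ in $D$.

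Assume finally that all polygons have index $2$. If $s$ is occupied by a polygon, it is of the required kind. Otherwise take a lowest polygon $v\notin K$ of colour $\gamma$, and clear it into the other limb of $r$. No polygon of colour $\gamma$ is moved, so $s$ stays free, and we move $v$ there.
\end{proof}

\subsection{Proof of Theorem \ref{poly}}

The unmarked statement follows from Proposition \ref{normal} and Lemmas \ref{EF} and \ref{comb}.

For the marked statement, we may assume that at least two vertices have the colour and index of the marked one. Go to a normal state. If the mark is in $T$, we conclude by Lemma \ref{comb} for a polygon, and by (F) for a free vertex, which is a flower without petals. If the mark is the centre of the wheel, or if the wheel is $\Theta$, an exchange brings it into $T$.

There remains a marked free vertex on a limb of the wheel $S(\omega,M)$. By the unmarked statement, we may take for $T$ the following \emph{chain}. Start with a vertex $h$ of colour $\omega$ with $m(h)<M$. Attach the polygons of the other colours one after another, as flowers with $\omega$-petals: the first on a limb of $h$, and each subsequent one on the first outer limb of a heart of its predecessor. This uses exactly the available vertices of colour $\omega$, because $\sum(n-\#\lambda_i)=n-2$. Each such vertex $u$ has $m(u)-2$ consecutive trivial limbs, so it can be exchanged with any wheel $S(\omega,m)$ with $m\geq2$.

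Insert the wheel at $h$. Among the $M+m(h)$ limbs, some arc of length $M$ contains both the root limb and the marked limb, since $m(h)<M$. Recut so that the old centre $H$ receives this arc. By Lemma \ref{rot}, the marked limb can now be moved to place $1$ on $H$. Exchanging $H$ with $h$ then gives a normal state with the mark in $T$. \qed

\section{Hurwitz orbits in the infinite families}\label{s:groups}

The condition in Theorem \ref{main} is clearly necessary. For the converse, after applying a braid, we may assume that $N(\xi)=N(\xi')=N$ and that each $w_i'$ is conjugate to $w_i$ under $N$.

\subsection{The symmetric group}\label{ss:A}

Consider tuples of permutations, the identity being allowed, whose product is the $n$-cycle $c$ and whose lengths add up to $n-1$. We allow one cycle of one factor, possibly a fixed point, to be marked; Hurwitz moves carry the mark along. By Riemann's existence theorem, such a tuple is the monodromy of a polynomial, possibly with a marked point. A deformation which keeps the branch points distinct changes the tuple by a braid and by conjugation by a power of $c$. It therefore preserves the Hurwitz orbit.

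\begin{prop}\label{typeA}
Let $(g_i)$ and $(g_i')$ be two such tuples, where $g_j$ and $g_j'$ are unmarked transpositions. Suppose that these have the same normal closure $N_0$ in the respective groups $\langle g_i\rangle$ and $\langle g_i'\rangle$. Suppose also that each $g_i'$ is conjugate to $g_i$ by an element of $N_0$ respecting the marks. Then the tuples are Hurwitz equivalent.
\end{prop}

\begin{proof}
The group $N_0$ is generated by transpositions, so it is the product of the symmetric groups on its orbits. These orbits form a system of blocks, on which $g_i$ and $g_i'$ act in the same way. Realise the tuples with the same branch points. The polynomials are then $P_1\circ P_2$ and $P_1\circ P_2'$, with the same $P_1$. Both $P_2$ and $P_2'$ have full symmetric monodromy, so they are indecomposable.

Let $F$ be the preimage under $P_1$ of the branch points other than the $j$-th. It contains all the critical points of $P_1$. Conjugacy under $N_0$ shows that $P_2$ and $P_2'$ have the same multiplicities above each point of $F$. It also shows that their marked points have the same image and multiplicity. Each has exactly one other critical point. By Theorem \ref{poly}, $P_2$ can be deformed into $P_2'$ with its last critical value staying outside $F$. Compose this deformation with $P_1$.
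\end{proof}

A transposition cannot move a block of size at least $2$. So $N_0$ contains every transposition of $\langle g_i\rangle$, and $N_0=N(\xi)$. This proves Theorem \ref{main} for $\FS_n$. A primitive group has only one such block, which gives Corollary \ref{cor}.

\begin{rem}
For a primitive factorisation in Ripoll's sense, the number of blocks is the gcd of the cycle lengths of the long factor, and the cycle type of this factor determines its $N$-class. The $N$-class of a transposition is its block, and turning it around the long factor moves it to the next block. We thus recover Ripoll's theorem for $\FS_n$.
\end{rem}

\subsection{The groups $G(e,1,n)$}\label{ss:B}

Let $e\geq2$ and $\zeta=\exp(2i\pi/e)$. For a monomial matrix $w$, let $\bar w$ be the underlying permutation. The \emph{weight} of a cycle is the product of its entries, and $\nu(w)$ is the number of cycles of weight other than $1$. The fixed space of $w$ has codimension $\ell(\bar w)+\nu(w)$, which is at most $\ell(w)$. As $c$ fixes no nonzero vector, every block factorisation in $G(e,1,n)$ or $G(e,e,n)$ satisfies
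\begin{equation}\label{len}
\sum\ell(\bar w_i)+\sum\nu(w_i)=n.
\end{equation}

In $G(e,1,n)$, the element $c$ is an $n$-cycle of weight $\zeta$. By \eqref{len}, $\sum\ell(\bar w_i)=n-1$, and exactly one cycle of one factor has a nontrivial weight, namely $\zeta$. Mark this cycle.

The marked tuple $(\bar w_i)$ determines $\xi$. Indeed, deleting one arc from each cycle leaves a spanning tree of $\{1,\dots,n\}$, and conjugation by a diagonal matrix makes the entries on this tree equal to $1$. So two lifts are conjugate by a diagonal matrix, which commutes with $c$ and is therefore scalar.

If some reflection factor is not diagonal, then $N$ projects onto $N_0$, and Proposition \ref{typeA} applies. Otherwise the only reflection factor is diagonal. Then $N$ consists of diagonal matrices, and $\bar w_i=\bar w_i'$ for every $i$. The two marked points lie above a regular value of the same polynomial, and we join them by a path avoiding the fibres of the critical values. This proves Theorem \ref{main} for $G(e,1,n)$.

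\subsection{The groups $G(e,e,n)$}

For $n=2$, both factors are reflections and the action is transitive. Let $n\geq3$. Then $c$ consists of an $(n-1)$-cycle of weight $\zeta$ and the fixed point $n$, of weight $\zeta^{-1}$. No element has $\nu=1$, and $\sum\ell(\bar w_i)\geq n-2$. So $\sum\nu(w_i)$ is $2$ or $0$.

If it is $2$, the $\bar w_i$ form a minimal factorisation of the $(n-1)$-cycle, so they all fix $n$. Deleting the last coordinate gives a tuple in $G(e,1,n-1)$ to which Section \ref{ss:B} applies. Assume from now on that all cycles have weight $1$. We show that the $W$-conjugacy classes of the factors determine the orbit.

The centraliser of $c$ in $W$ is $\langle c\rangle$. We may therefore work with \emph{classes} of tuples, modulo Hurwitz moves and simultaneous conjugation in $W$. We take the last two factors to be reflections.

\emph{Reduction to states.} The $\bar w_i$ generate a transitive group, since the fixed point of $c$ has nontrivial weight. They define a covering of the sphere by a sphere. Draw $\Theta$ through the first $p-1$ branch points. Its preimage has Euler characteristic $1$ and at most two components. It is thus a tree, or the union of a tree and a graph with one cycle. In the second case, roll until the contact is on that cycle, and swap; the preimage becomes a tree.

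We may thus assume that $(\bar w_1,\dots,\bar w_{p-1})$ is a minimal factorisation of an $n$-cycle $\sigma$. As it ends with a transposition, it defines a state $s$, possibly of a decomposable polynomial. As in Section \ref{ss:B}, the tuple $\xi$ is the conjugate, by a diagonal matrix of some determinant $\theta\in\langle\zeta\rangle$, of a tuple whose first $p-1$ factors are permutation matrices. In the latter tuple, the last factor transposes two consecutive elements of $\sigma$, with entries $\zeta^{\pm1}$ determined by this pair. The full twist on the first $p-1$ strands shows that the choice of the pair is irrelevant. So the class of $\xi$ depends only on $s$ and $\theta$, and we denote it by $[s,\theta]$. Rolling and swapping in $s$ do not change it.

\emph{Shifting the contact.} Write $\bar w_{p-1}=(x\ y)$, where $y$ is a sheet of the wheel. We may take $\bar w_p=(x\ y^+)$, where $y^+$ is the sheet following $y$ around the wheel. A Hurwitz move on the last two factors replaces $s$ by the state $s^+$ in which the contact on the wheel has advanced by one period. To make the new factor in position $p-1$ a permutation matrix, we conjugate by the scalar $\zeta^{\pm1}$ on the sheets of the wheel. If the wheel has $m$ sheets, this gives
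\begin{equation}\label{shift}
[s,\theta]=[s^+,\theta\zeta^{\pm m}].
\end{equation}

Up to a change of $\theta$, any two darts with the same label can therefore be put in contact. With this freedom, take a smallest wheel. The other tree has free vertices of all colours except perhaps one, $\delta$. Recutting such a vertex with a polygon of the wheel would give a smaller wheel. So the wheel is a star $S(\delta,a)$, and by exchange $a$ is the smallest part of $\lambda_\delta$. This wheel is either $\Theta$ or centred on the unique colour $\omega$ without a part $1$, so it depends only on the cycle types. Operation (E) is available, and so is (F), because a lifted flower can be put in contact with any free vertex of its colour. By Lemma \ref{comb}, all states with the given cycle types are related. In particular, $\xi$ and $\xi'$ have classes $[s,\theta]$ and $[s,\theta']$ with the same $s$.

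\emph{The determinant.} Conjugation by diagonal matrices commutes with all the moves. So the $\eta$ such that $[s,\theta\eta]=[s,\theta]$ form a group $\Gamma$, independent of $s$ and $\theta$. For a star wheel with $m$ sheets we have $s^+=s$, and \eqref{shift} gives $\zeta^m\in\Gamma$. If the wheel $\Theta$ occurs, we are done.

Otherwise every part of $\lambda_\omega$ is the index of a star wheel, as the chain of Section \ref{s:conn} shows. Hence $\zeta^g\in\Gamma$, where $g$ is the gcd of these parts. The factors of type $\lambda_\omega$ in $\xi$ and $\xi'$ are conjugate in $W$. So $\theta'/\theta$ is the product of the nonzero entries of an element of $G(e,1,n)$ which centralises a permutation matrix of type $\lambda_\omega$. The diagonal part of such an element is constant on each cycle. Thus $\theta'/\theta$ is a power of $\zeta^g$, and lies in $\Gamma$. This completes the proof of Theorem \ref{main}. \qed

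\section{Factorisations without a reflection}\label{s:sign}

The sign used below extends the Galois invariant of trees of diameter four found by Kochetkov and Zapponi \cite{Zapponi}, which is the case $p=2$. It is analogous to the lifting invariant of Fried and Serre \cite{Serre}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $q=p-1$ and $s=2q+1$. Choose distinct positive integers $m_1=1,m_2,\dots,m_{s-1}$ with odd sum, and a prime $m_s$ larger than this sum. Then $n=\sum m_j$ is even. Consider the block factorisations with one factor of cycle type $(m_1,\dots,m_s)$ and $q$ factors which are $3$-cycles. They exist, since the lengths add up to $n-1$ \cite{GJ}.

A $3$-cycle cannot move a block of size at least $2$. The long factor would therefore permute cyclically any system of such blocks, which is impossible for more than one block because it has a fixed point. So the group generated is primitive. It contains a $3$-cycle and the odd permutation $c$, so it is $\FS_n$ by Jordan's theorem.

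Normalise a corresponding polynomial as $P=\prod(x-a_j)^{m_j}$. Then
\[P'=n\,R^2\prod(x-a_j)^{m_j-1},\]
with $R$ monic of degree $q$. It follows that $m_j\prod_{i\neq j}(a_j-a_i)=nR(a_j)^2$ for every $j$. Taking the product, we find that
\[
\varepsilon(P)=\frac{\prod_{i<j}(a_j-a_i)}{\prod_jR(a_j)}
\quad\text{satisfies}\quad
\varepsilon(P)^2=\frac{(-1)^qn^s}{m_1\cdots m_s}.
\]
The $m_j$ are distinct, so $\varepsilon$ is a well-defined continuous function of $P$. It is invariant under affine changes of variable, as its numerator and denominator both have degree $qs$. It takes only two values, so it is constant on each Hurwitz orbit.

The $m_s$-adic valuation of $\varepsilon^2$ is $-1$, so $\varepsilon$ is irrational. Some field automorphism of $\BC$ therefore changes its sign. Applying it to the coefficients of $P$ gives a polynomial with the same ramification, whose factorisation lies in another orbit.
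\end{proof}

\end{document}
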